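\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb A}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\fa{\mathfrak a}\def\m{\mathbf m}\def\W{\mathcal W}\def\back{\backslash}
\def\GL{\mathrm{GL}}\def\GSp{\mathrm{GSp}}\def\Sp{\mathrm{Sp}}
\def\Kl{\mathrm{Kl}}\def\fin{\mathrm{fin}}\def\diag{\operatorname{diag}}
\def\Ub{\overline U}\def\Gb{\overline G}\def\dspec{\,d_{\mathrm{spec}}\nu}

\title[Kuznetsov formula]{A short proof of the Kuznetsov formula on $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

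\begin{document}

\begin{abstract}
Comtat obtained a Kuznetsov formula for $\GSp_4$ with arbitrary level, central
character, Hecke operator and Paley--Wiener test function. We give a short proof.
It needs no Whittaker inversion theorem, no pointwise spectral expansion of the
kernel, and no classification of either the generic representations of
$\GSp_4(\R)$ or the residual spectrum. We also correct some constants, some signs
and one summation condition in the statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kuznetsov formula for $\GL_2$ evaluates an average of products of two Fourier
coefficients of Maa{\ss} forms and Eisenstein series, weighted by a function $h$ of
the spectral parameter. The answer is a diagonal term plus a sum of Kloosterman
sums. One proof, which goes back to Zagier and Jacquet and is worked out
in~\cite{KL}, integrates an automorphic kernel against a character of the unipotent
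group in each variable.

Comtat~\cite{Com} carried out this method for $\GSp_4$, and Man~\cite{Man}
independently treated $\Sp_4$ using Poincar\'e series. Applications are given
in~\cite{Com24,CLM}. Here we reprove Comtat's formula (Theorem~\ref{main}). We
start from the same integral of the same kernel, and replace the three difficult
steps by direct arguments.

The first step is to express the geometric side in terms of $h$. In~\cite{Com} this
rests on the Whittaker inversion theorem~\cite{Wal92,Wal24}. The closest earlier
argument to ours is Wallach's proof of the spherical case~\cite[\S5]{Wal23}. That
proof takes a limit of tempered distributions, and it assumes three results: the
holomorphic continuation of Jacquet integrals, polynomial bounds for them (proved
by tensoring with finite-dimensional representations), and a convergence theorem of
Beuzart-Plessis. We use instead one elementary estimate, Lemma~\ref{symbol}. It
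gives the continuation and the bounds in the range we need, and it reduces the
required identity to the formula for the Fourier transform of a convolution on
$\R^2$. The idea of integrating first over the commutator subgroup, and then using
the torus to control a Fourier transform on the abelianisation, is due to
Sakellaridis and Venkatesh~\cite[\S6.3]{SV}; see~\cite[\S2.14]{BP} for real groups.

The second step is to discard the residual spectrum. In~\cite{Com} one restricts to
$\Sp_4$, and then goes through Kim's classification~\cite{Kim} with tables of
$p$-adic representations. We use one contour shift, the same for all parabolic
subgroups, and never locate a pole or identify a residue
(Proposition~\ref{residual}). The argument combines the basic formula of the
Langlands--Shahidi method with the resolvent device from Langlands' proof of the
spectral decomposition.

The third step is the spectral expansion. In~\cite{Com} it requires pointwise
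absolute convergence of the expansion of the kernel, and a classification of the
generic spherical representations of $\GSp_4(\R)$. We need only Parseval's identity
and the eigenfunction property of spherical vectors, together with the parametrix
trick of Duflo and Labesse used in~\cite[\S4]{Art78}. The geometric side is
elementary, and there we follow~\cite{Com} in condensed form.

We quote standard facts on spherical functions, (S1)--(S3), and on Eisenstein
series, (E1)--(E4), together with the Rankin--Selberg bound for $\GL_2$. As
in~\cite{Com}, the formula is unconditional, and its last clause, a reformulation
with Bessel functions, assumes a conjecture of Buttcane. For that clause alone we
also quote Jacquet's functional equation. Remark~\ref{corrections} lists our
corrections to the printed statement.

\section{Generalities}

Let $G=\GSp_4=\{g:{}^\top gJg=\mu(g)J\}$, where
$J=\left[\begin{smallmatrix}&I_2\\-I_2&\end{smallmatrix}\right]$. Let $Z$ be its
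centre, $\Gb=G/Z$, and $T$ the diagonal torus. The Borel subgroup is $B=TU$, where
$U$ consists of the matrices
$$u(x,a,b,c)=\left[\begin{smallmatrix}
1&&c&a-cx\\x&1&a&b\\&&1&-x\\&&&1\end{smallmatrix}\right].$$
Its commutator subgroup is $U'=\{x=c=0\}$, and $(x,c)$ are additive coordinates on
$U/U'$. Subgroups of $U$ carry the product measure in these coordinates, with
Lebesgue measure on $\R$ and $\operatorname{vol}(\Z_p)=1$. We fix any Haar measures
on $\Gb(\R)$ and $\Gb(\A_\fin)$. The identity component of $\Gb(\R)$ is
$G^+=\Sp_4(\R)/\{\pm1\}$.

\subsection{Roots and parabolic subgroups}
Let $A^+=\{\diag(a_1,a_2,a_1^{-1},a_2^{-1}):a_i>0\}$, with Lie algebra $\fa$. For
$\nu\in\fa^*_\C=\C^2$ put $a^\nu=a_1^{\nu_1}a_2^{\nu_2}$. The simple roots are
$\alpha=(-1,1)$ and $\beta=(2,0)$. The coordinates $x,c,a,b$ have weights
$\alpha,\beta,\alpha+\beta,2\alpha+\beta$, and $\rho=(1,2)$.

The standard parabolic subgroups $P=N_PM_P$ are $G$, $B$, the Klingen subgroup $P_K$
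with $N_P=\{c=0\}$, and the Siegel subgroup $P_S$ with $N_P=\{x=0\}$. The
corresponding spaces $\fa_P^*$ are $0$, $\fa^*$, $\R(0,1)$ and $\R(1,1)$. We write
$\rho_P$ for the half-sum of the roots in $N_P$.

\subsection{Weyl group}
The Weyl group $\Omega$ is generated by the reflections $s_1,s_2$ in $\alpha,\beta$.
We represent its three longest elements by $J$ and
$$s_1s_2s_1=\left[\begin{smallmatrix}1&&&\\&&&1\\&&1&\\&-1&&\end{smallmatrix}\right],
\qquad
s_2s_1s_2=\left[\begin{smallmatrix}&&&1\\&&1&\\&-1&&\\-1&&&\end{smallmatrix}\right],$$
and abbreviate the last two to $121$ and $212$. Put $U_\sigma=U\cap\sigma^{-1}U\sigma$
and $\Ub_\sigma=U\cap\sigma^{-1}\,{}^\top U\sigma$. Then $U=U_\sigma\Ub_\sigma$, and
$\Ub_{121}=\{c=0\}$, $\Ub_{212}=\{x=0\}$, $\Ub_J=U$. By the Bruhat decomposition,
each element of $G$ is uniquely $u\eta v$ with $u\in U$, $\eta\in\sigma T$ for some
$\sigma$, and $v\in\Ub_\sigma$. The map $(u,v)\mapsto u\eta v$ is a closed embedding,
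since orbits of unipotent groups on affine varieties are closed.

\subsection{Compact subgroups and Hecke operators}\label{level}
Fix coprime positive integers $N,n$ and a character $\omega$ of
$\Q^\times\R^\times\back\A^\times$ trivial on $(1+N\hat\Z)\cap\hat\Z^\times$. Put
$\omega_N=\prod_{p\mid N}\omega_p$. Let $M(n,N)$ be the set of $g\in G(\A_\fin)$ with
entries in $\hat\Z$ and $\mu(g)\in n\hat\Z^\times$ whose reduction modulo $N$ lies in
$B$ and has $(2,2)$ entry $1$. Put
$$\Gamma_1(N)=M(1,N),\qquad K_\infty=\Sp_4(\R)\cap\mathrm O(4),\qquad
\Gamma=K_\infty\Gamma_1(N).$$
Let $V$ be the volume of the image of $\Gamma_1(N)$ in $\Gb(\A_\fin)$. Define
$f_n(zg)=V^{-1}\overline\omega(z)$ for $z\in Z(\A_\fin)$ and $g\in M(n,N)$, and
$f_n=0$ elsewhere. The {\bf Hecke operator} on functions with central character
$\omega$ is $T_nF(x)=\int_{\Gb(\A_\fin)}f_n(y)F(xy)\,dy$. In other words, it is
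integration over $M(n,N)$, with $\Gamma_1(N)$ given volume one.

\section{Representations}

\subsection{Generic characters}
Write $e(x)=e^{2\pi ix}$. Let $\theta$ be the standard character of $\A/\Q$, with
$\theta_\infty(x)=e(-x)$, so that $\theta_\fin(r)=e(r)$ for $r\in\Q$. For a pair
$\m=(m_1,m_2)$ of non-zero integers put
$$\psi_\m(u(x,a,b,c))=\theta(m_1x+m_2c),\qquad t_\m=\diag(m_1,1,m_1m_2,m_1^2m_2),$$
and let $\psi=\psi_{(1,1)}$. We have
\begin{equation}\label{conj}
t_\m^{-1}u(x,a,b,c)\,t_\m=u(m_1x,\,m_1m_2a,\,m_1^2m_2b,\,m_2c).
\end{equation}
Hence the {\bf Whittaker coefficients} of a function on $G(\Q)\back G(\A)$ satisfy
\begin{equation}\label{coeff}
\W_{\psi_\m}(F)(g):=\int_{U(\Q)\back U(\A)}F(ug)\overline{\psi_\m(u)}\,du
=\W_\psi(F)(t_\m^{-1}g).
\end{equation}

\subsection{The basic kernel}
Let $f\in C_c(K_\infty\back G^+/K_\infty)$, extended by zero to $\Gb(\R)$, and put
$R(f)F(x)=\int f(y)F(xy)\,dy$. Since $J\in K_\infty$ inverts $A^+$, we have
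$f(g^{-1})=f(g)$, so $R(f)$ is self-adjoint when $f$ is real. The kernel of
$R(f)T_n$ is
$$\mathcal K_{f,n}(x,y)=\sum_{\gamma\in\Gb(\Q)}(f\otimes f_n)(x^{-1}\gamma y).$$
For $g\in G(\A)$ we form the Poincar\'e series
$$\mathcal P_{f,n,\m,g}(y)=\int_{U(\Q)\back U(\A)}
\overline{\mathcal K_{f,n}(xg,y)}\,\psi_\m(x)\,dx.$$
It is continuous and $\Gamma$-invariant, has central character $\omega$, and is
compactly supported modulo $Z(\A)G(\Q)$. For every locally integrable $F$ on
$G(\Q)\back G(\A)$ with central character $\omega$,
\begin{equation}\label{poincare}
\langle F,\mathcal P_{f,n,\m,g}\rangle=\W_{\psi_\m}(R(f)T_nF)(g).
\end{equation}

\subsection{The spherical transform}
Scale $g\in G(\R)$ so that $|\mu(g)|=1$. Let $r_1$ be the length of its last row, and
$r_2$ the area spanned by its last two rows. Put
$$e_\nu(g)=(r_1/r_2)^{1+\nu_1}\,r_1^{-2-\nu_2}.$$
Then $e_\nu(uak)=a^{\rho+\nu}$ for $u\in U(\R)$, $a\in A^+$ and orthogonal $k$. The
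{\bf spherical function} is $\phi_\nu(g)=\int_{K_\infty}e_\nu(kg)\,dk$, and the
{\bf spherical transform} is $\tilde f(\nu)=\int_{G^+}f\phi_\nu$. The transform takes
convolutions to products. We have $\phi_\nu=\phi_{\nu'}$ if and only if
$\nu'\in\Omega\nu$; in particular $\phi_{-\nu}=\phi_\nu$. A {\bf Paley--Wiener
function} is an $\Omega$-invariant entire function $h$ with
$h(\nu)\ll_k(1+|\nu|)^{-k}e^{R|\Re\nu|}$ for some $R$ and all $k$.

\begin{itemize}
\item[(S1)] \cite[Ch.~IV, \S7]{Hel} The map $f\mapsto\tilde f$ is a bijection from
$C_c^\infty(K_\infty\back G^+/K_\infty)$ onto the Paley--Wiener functions. For a
constant $c_G$ depending only on the measures,
$$c_Gf(g)=\int_{i\fa^*}\tilde f(\nu)\phi_\nu(g)\dspec\quad(g\in G^+),\qquad
d_{\mathrm{spec}}\nu=\frac{d\nu}{\mathbf c(\nu)\mathbf c(-\nu)}.$$
Here $\mathbf c$ is Harish-Chandra's function. The density is a constant times
$\prod_{\kappa}\langle\nu,\kappa^\vee\rangle\tan(\frac\pi2\langle\nu,\kappa^\vee\rangle)$,
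where $\kappa$ always runs over the positive roots.

\item[(S2)] \cite[Ch.~IV, \S6 and Ch.~I, \S5]{Hel} For $\Re\nu$ in the open positive
chamber, $\int_{U(\R)}e_\nu(Ju)\,du$ converges absolutely. It equals the product of
beta functions $\prod_\kappa\mathrm B(\frac12,\frac12\langle\nu,\kappa^\vee\rangle)$,
which is $\pi^3$ at $\nu=\rho$. If a continuous function $q$ on $\Sp_4(\R)$ transforms
like $e_\rho$ on the left under the Borel subgroup, then
$\int_{U(\R)}q(Ju)\,du=\pi^3\int_{K_\infty}q(k)\,dk$, and this number is unchanged by
right translation of $q$.

\item[(S3)] \cite[Proposition 7.15]{Kna} For $a_2\ge a_1\ge1$ we have
$\phi_0(a)\ll_\epsilon a^{-(1-\epsilon)\rho}$.
\end{itemize}

\subsection{The Jacquet integral}
In the rest of this section all groups are real. For $\Re\nu$ in the open positive
chamber, the {\bf Jacquet integral} is
$$W(\nu,g,\psi)=\int_Ue_\nu(Jug)\overline{\psi(u)}\,du.$$
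Elsewhere it is defined by analytic continuation. Everything below holds equally with
$\overline\psi$ in place of $\psi$. Let
$\mathcal C=-\frac18\rho+\R_{>0}\alpha+\R_{>0}\beta$. This open convex set contains
$\R_{\ge0}\alpha+\R_{\ge0}\beta$, and hence the closed positive chamber.

\begin{lemma}\label{converge}
The functions $e_\lambda(Ju)$ for $\lambda\in\mathcal C$, and the function
$\phi_0(u)$, are all bounded by one integrable function of $u\in U'$.
\end{lemma}

\begin{proof}
At $Ju(0,a,b,0)$ we have $r_1^2=1+a^2+b^2$ and $r_2^2=(1+a^2)^2+b^2$, so
$r_1\le r_2\le r_1^2$. For $\lambda=-\frac18\rho+y_1\alpha+y_2\beta$ in $\mathcal C$,
$$e_\lambda(Ju)=(r_1r_2)^{-7/8}(r_2/r_1^2)^{y_1}(r_1/r_2)^{2y_2}\le(r_1r_2)^{-7/8}.$$
If $Ju$ has singular values $a_i^{\pm1}$ with $a_2\ge a_1\ge1$, then $r_1\le a_2$ and
$r_2\le a_1a_2$. So (S3) gives $\phi_0(u)\ll(r_1r_2)^{-7/8}$ too. Finally
$r_1\ge(1+b^2)^{1/2}$ and $r_2\ge(1+a^2)^{2/3}(1+b^2)^{1/6}$, whence
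$(r_1r_2)^{-7/8}\le(1+a^2)^{-7/12}(1+b^2)^{-7/12}$.
\end{proof}

For $\Re\nu\in\mathcal C$ and $g\in G(\R)$ we define a function and an operator on
$U/U'=\R^2$ by
$$F_{\nu,g}(x,c)=\int_{\R^2}e_\nu(Ju(x,a,b,c)g)\,da\,db,\qquad
\mathcal D=-\frac1{4\pi^2}\,\partial_x\partial_c .$$
The operator $\mathcal D$ is its own transpose, and it fixes $\psi$ and $\overline\psi$.

\begin{lemma}\label{symbol}
Fix $g$, and let $\Re\nu$ range over a compact subset of $\mathcal C$. For all
$i,j\ge0$,
\begin{equation}\label{symb}
\partial_x^i\partial_c^jF_{\nu,g}(x,c)\ll
\frac{(1+|\nu|)^{i+j}}{(1+|x|)^i(1+|c|)^j}\,F_{\Re\nu,1}(x,c).
\end{equation}
For large $k$, the norm $\|\mathcal D^kF_{\nu,g}\|_1$ is $O((1+|\nu|)^{2k})$, and
\begin{equation}\label{fourier}
W(\nu,g,\psi)=\int_{\R^2}\mathcal D^kF_{\nu,g}(z)\,\overline{\psi(z)}\,dz.
\end{equation}
In particular $W(\nu,g,\psi)$ is holomorphic for $\Re\nu\in\mathcal C$, with
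polynomial growth in $\Im\nu$.
\end{lemma}

\begin{proof}
Right multiplication by $y\in\Sp_4(\R)$ changes $r_1$ and $r_2$ by factors between
$\|y\|^{-2}$ and $\|y\|^2$. Taking $y=u(x,0,0,c)$, we see from Lemma~\ref{converge}
that $F_{\Re\nu,1}$ is finite and has polynomial growth in $(x,c)$.

Let $q(y)=e_\nu(yg)$, and let $X$ be a left-invariant differential operator of order
$l$ on $\Sp_4(\R)$. Then
\begin{equation}\label{deriv}
Xq(y)\ll(1+|\nu|)^l\,e_{\Re\nu}(y).
\end{equation}
Indeed $Xq(uay)=a^{\rho+\nu}Xq(y)$, so it is enough to check this on the compact group
$K_\infty$.

For any $q$ with this equivariance, write $q^\flat(x,c)=\iint q(Ju(x,a,b,c))\,da\,db$.
Translating $q$ on the right by $u(x_0,0,0,c_0)$, or by $t\in A^+$, turns
$q^\flat(x,c)$ into
$$q^\flat(x+x_0,c+c_0),\qquad\text{respectively}\qquad
t^{3\alpha+2\beta-\rho-\nu}\,q^\flat(t^{-\alpha}x,t^{-\beta}c).$$
By~\eqref{deriv} we may differentiate these relations under the integral sign. So each
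of $\partial_x$, $\partial_c$, $x\partial_x$, $c\partial_c$ takes $q^\flat$ to
$(Xq)^\flat$, where $X$ is a fixed element of the Lie algebra plus a scalar of size
$O(1+|\nu|)$. Now $x^i\partial_x^i$ is a polynomial of degree $i$ in $x\partial_x$, and
likewise for $c$. Hence~\eqref{deriv} shows that $\partial_x^i\partial_c^jF_{\nu,g}$,
multiplied by any of $1,x^i,c^j,x^ic^j$, is $O((1+|\nu|)^{i+j}F_{\Re\nu,1})$. This
is~\eqref{symb}.

The $L^1$ bound follows, so the right side of~\eqref{fourier} is holomorphic. We may
enlarge our compact set so that it is convex and its interior meets the positive
chamber. In the open chamber $F_{\Re\nu,1}$ is integrable by (S2), and
there~\eqref{fourier} is an integration by parts.
\end{proof}

\subsection{An integral transform}

\begin{theorem}\label{transform}
Let $f\in C_c^\infty(K_\infty\back G^+/K_\infty)$ and $h=\tilde f$. If $t,g\in G(\R)$
and $\mu(t)\mu(g)>0$, then
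$$\pi^3c_G\int_Uf(t^{-1}ug)\psi(u)\,du
=\int_{i\fa^*}h(\nu)W(\nu,t,\psi)W(-\nu,g,\overline\psi)\dspec.$$
\end{theorem}

\begin{proof}
The orthogonal matrix $\varepsilon=\diag(1,1,-1,-1)$ normalises $K_\infty$ and
centralises $A^+$. So neither side changes when $(t,g)$ is replaced by
$(t\varepsilon,g\varepsilon)$, and after scaling we may assume $t,g\in\Sp_4(\R)$.
Apply (S2) to $q(y)=e_\nu(yt)e_{-\nu}(yg)$ and its translate by $t^{-1}$. This gives
$$\pi^3\phi_\nu(t^{-1}g)=\int_Ue_\nu(Jut)\,e_{-\nu}(Jug)\,du.$$
Replace $g$ by $u'wg$ with $w\in U$, and integrate over $u'\in U'$. Writing $w$ also
for its image in $\R^2$, we get
\begin{equation}\label{convolution}
\pi^3\int_{U'}\phi_\nu(t^{-1}u'wg)\,du'=\int_{\R^2}F_{\nu,t}(z)F_{-\nu,g}(z+w)\,dz .
\end{equation}
For $\nu=0$ this is justified by positivity. Taking also $t=g=w=1$, we find from
Lemma~\ref{converge} that $F_{0,1}\in L^2(\R^2)$. By Cauchy--Schwarz the computation is
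then absolutely convergent for all $\nu\in i\fa^*$, with a bound independent of $\nu$
and $w$. By~\eqref{symb}, all derivatives of $F_{\nu,t}$ and $F_{-\nu,g}$ lie in $L^2$,
with norms bounded by polynomials in $|\nu|$.

Let $\Phi(w)=\int_{U'}f(t^{-1}u'wg)\,du'$, so that $\Phi\in C_c^\infty(\R^2)$. Insert
(S1) and~\eqref{convolution}, apply $\mathcal D^{2k}$, and move $\mathcal D^k$ onto the
first factor. The $L^2$ bounds justify these steps, and we obtain
$$\pi^3c_G\,\mathcal D^{2k}\Phi(w)=\int_{i\fa^*}h(\nu)\int_{\R^2}
\mathcal D^kF_{\nu,t}(z)\,\mathcal D^kF_{-\nu,g}(z+w)\,dz\dspec.$$
Now integrate against $\psi(w)=\overline{\psi(z)}\psi(z+w)$. The left side gives
$\pi^3c_G\int\Phi\psi$. For large $k$ the right side converges absolutely by
Lemma~\ref{symbol}, and~\eqref{fourier} evaluates it.
\end{proof}

\section{Eisenstein series and the spectral decomposition}

\subsection{Eisenstein series}
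Let $L^2(\omega)$ be the space of square-integrable functions on $G(\Q)\back G(\A)$
with central character $\omega$. For each $P$, decompose the discrete spectrum of $M_P$
into irreducible representations $\tau$, normalised to be trivial on the identity
component of the centre of $M_P(\R)$. We keep those on which $Z(\A)$ acts by $\omega$.
The induced representation $\mathcal I_P(\tau_\nu)$, for $\nu\in\fa^*_{P,\C}$, acts on a
space $\mathcal H_P(\tau)$ that does not depend on $\nu$. A vector $\varphi$ in this
space has an Eisenstein series $E(\cdot,\varphi,\nu)$; see~\cite[\S7]{Art05}. For $P=G$
we have $E(\cdot,\varphi,0)=\varphi$.

Let $\mathcal B_P$ be a union of orthonormal bases of the spaces
$\mathcal H_P(\tau)^\Gamma$, and let $\mathcal G_P\subset\mathcal B_P$ be the part with
$\tau$ cuspidal. For $P=B$ each $\tau$ is a character, and $\mathcal G_B=\mathcal B_B$.
For $P=P_K,P_S$ we have $M_P\cong\GL_1\times\GL_2$ and $\tau=\omega_2\otimes\tau_0$, with
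$\tau_0$ cuspidal or one-dimensional. Here $\omega_2$ is applied to the $(2,2)$ entry if
$P=P_K$, and to $\mu$ if $P=P_S$.

For $\varphi\in\mathcal H_P(\tau)^\Gamma$ and $f\in C_c(K_\infty\back G^+/K_\infty)$,
\begin{equation}\label{eigen}
R(f)T_nE(\cdot,\varphi,\nu)
=\tilde f(\nu+\nu_\varphi)\,\lambda_n(\varphi,\nu)\,E(\cdot,\varphi,\nu),
\end{equation}
where $\lambda_n(\varphi,\nu)$ is a scalar and $\nu_\varphi$ is orthogonal to $\fa_P^*$.
Indeed, every double coset of $K_\infty$ or $G(\Z_p)$ contains a diagonal matrix, so is
stable under transposition. These are therefore Gelfand subgroups, and likewise for the
Levi subgroups. By the Iwasawa decomposition, the local fixed vectors at $\infty$ and at
$p\mid n$ are unique up to scalars. Every spherical function is some $\phi_\lambda$
\cite[Ch.~IV, Theorem 4.3]{Hel}, and for $P=G$ this defines the {\bf spectral parameter}
$\nu_\varphi$. For $P=B,P_K,P_S$, induction in stages gives
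$\nu_\varphi=0,\ s_\varphi\beta,\ s_\varphi\alpha$ respectively, where
$\frac14-s_\varphi^2$ is the Laplace eigenvalue of $\tau_0$. We take $\Re s_\varphi\ge0$.

We quote four facts.
\begin{itemize}
\item[(E1)] \emph{Parseval's identity} \cite[Theorem 7.2]{Art05}, \cite[VI.2]{MW}. Let
$F_1,F_2\in L^2(\omega)^\Gamma$ be continuous and compactly supported modulo
$Z(\A)G(\Q)$. With the measures $d\nu$ normalised as in~\cite{Art05},
$$\langle F_2,F_1\rangle=\sum_P\frac1{n_P}\sum_{\varphi\in\mathcal B_P}\int_{i\fa_P^*}
\langle F_2,E(\cdot,\varphi,\nu)\rangle\langle E(\cdot,\varphi,\nu),F_1\rangle\,d\nu,$$
where $n_G=1$, $n_B=8$, $n_{P_K}=n_{P_S}=2$. Convergence is absolute, by Cauchy--Schwarz.

\item[(E2)] \emph{Cuspidal support} \cite[II.1--II.2]{MW}. The orthogonal complement of
the cusp forms is a Hilbert sum of invariant subspaces $L^2_{\mathfrak X}$, indexed by
the Weyl orbits $\mathfrak X$ of pairs $(M_P,\tau)$ with $P\ne G$ and $\tau$ cuspidal.
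The $\Gamma$-fixed part of $L^2_{\mathfrak X}$ is the closed span of the functions
$$\Theta=\int_{2\rho_P+i\fa_P^*}b(\nu)E(\cdot,\varphi,\nu)\,d\nu,$$
where $(M_P,\tau)\in\mathfrak X$, $\varphi\in\mathcal H_P(\tau)^\Gamma$, and $b$ is the
Laplace transform of a function in $C_c^\infty(\fa_P)$.

\item[(E3)] \emph{Square-integrability} \cite[I.4.11]{MW}. An irreducible
subrepresentation of $L^2_{\mathfrak X}$ embeds, through its constant term, in some
$\mathcal I_P(\tau_{\nu'})$ with $(M_P,\tau)\in\mathfrak X$ and $\Re\nu'\ne0$.

\item[(E4)] \emph{Whittaker coefficients} \cite{CS}, \cite[\S7.1]{Sha}. Let $P\ne G$, let
$\tau$ be cuspidal, and fix $\varphi\in\mathcal H_P(\tau)^\Gamma$ and $g\in G(\A)$. For
$\Re\nu$ far inside the positive chamber of $\fa_P^*$,
$$\W_\psi(E(\cdot,\varphi,\nu))(g)=W(\nu+\nu_\varphi,g_\infty,\psi)\,Q(\nu)\,L^S(\nu)^{-1}.$$
Here $S$ is a finite set of places. The factor $Q$ comes from the Jacquet integrals at
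the primes in $S$; it is entire, and bounded when $\Re\nu$ is bounded. Finally
$$L^S(\nu)=\begin{cases}
\prod_\kappa L^S(1+\langle\nu,\kappa^\vee\rangle,\tau\circ\kappa^\vee)&P=B,\\
L^S(1+z,\operatorname{Ad}\tau_0\otimes\omega_2)&P=P_K,\ \nu=(0,z),\\
L^S(1+z,\tau_0)\,L^S(1+2z,\omega_{\tau_0})&P=P_S,\ \nu=(z,z).\end{cases}$$
For maximal $P$, the Archimedean factor in~\cite{Sha} is an integral over $N_P(\R)$ of the
spherical Whittaker function of $\tau_{0,\infty}$. That function is a multiple of the
$\GL_2$ Jacquet integral at $s_\varphi$, and the two integrals combine to give $W$.
\end{itemize}
We choose the decomposition of the discrete spectrum of $G$ to be compatible with (E2).

\subsection{The residual spectrum}

\begin{proposition}\label{residual}
If $\varphi\in\mathcal B_P\setminus\mathcal G_P$, then $\W_\psi(E(\cdot,\varphi,\nu))=0$.
\end{proposition}

\begin{proof}
First let $P$ be maximal and $\tau$ one-dimensional. Unfold the Whittaker coefficient
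along the cells $P\sigma U$. Each cell gives a multiple of the integral of
$\overline\psi$ over the adelic quotient of $U\cap\sigma^{-1}P\sigma$. This group
contains a simple root subgroup, for otherwise $\sigma$ would send all four positive
roots to the three roots outside $P$. So every cell gives zero.

Now let $\varphi_0\in\mathcal B_G\cap L^2_{\mathfrak X}$ have spectral parameter $\lambda$.
The orbit $\mathfrak X$ determines $P$, and it determines the parameter $\nu_\varphi$ of the
vectors $\varphi$ in (E2) up to an immaterial sign. Put $Y=\nu_\varphi+i\fa_P^*$. By (E3)
we have $\lambda\in\Omega(\nu_\varphi+\nu')$. Hence $\|\Re\lambda\|>\|\Re\nu_\varphi\|$, and
$\lambda\notin\Omega Y$.

The transforms of real smooth $f$ are real on $Y\cup\{\lambda\}$, because these are
parameters of unitary representations. They form an algebra, separate $\Omega$-orbits,
vanish at infinity and have no common zero. By the Stone--Weierstrass theorem we can
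choose such an $f$ with $\tilde f(\lambda)=2$ and $|\tilde f|\le\frac12$ on $Y$. The
gradient of $\tilde f$ is bounded when $\Re\nu$ is bounded, so $|\tilde f|\le1$ on
$Y+\epsilon\rho_P$ for some small $\epsilon>0$.

Fix $g\in G(\A)$. Put $R=R(f)$ and $\ell(F)=\W_\psi(RF)(g)$. Then $R$ is bounded and
self-adjoint on $L^2(\omega)^\Gamma$, and $\ell$ is a bounded functional
by~\eqref{poincare}. For $\Theta$ as in (E2) and $k\ge0$, \eqref{eigen} and (E4) give
$$\ell(R^k\Theta)=\int_{2\rho_P+i\fa_P^*}\tilde f(\nu+\nu_\varphi)^{k+1}\,b(\nu)\,
W(\nu+\nu_\varphi,g_\infty,\psi)\,Q(\nu)\,L^S(\nu)^{-1}\,d\nu .$$
We move the contour to $\Re\nu=\epsilon\rho_P$. Along the way
$\Re(\nu+\nu_\varphi)\in\mathcal C$, so $W$ is holomorphic of polynomial growth by
Lemma~\ref{symbol}. The Euler factors of $L^S(\nu)^{-1}$ are entire, and are
$1+O((1+|\lambda_{\tau_0}(p)|^2)p^{-1-\epsilon})$. Here $\lambda_{\tau_0}(p)$ is the
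normalised Hecke eigenvalue, and is omitted if $P=B$. The Rankin--Selberg bound
$\sum_{p\le X}|\lambda_{\tau_0}(p)|^2\ll X$ (see~\cite[\S3.2]{Iwa}) shows that
$L^S(\nu)^{-1}$ is holomorphic and bounded. So the shift is valid, and it proves that
$\ell(R^k\Theta)$ is bounded independently of $k$.

By the spectral theorem, there is a compactly supported complex measure $m$ on $\R$ with
$\ell(q(R)\Theta)=\int q\,dm$ for all locally bounded Borel functions $q$. Its Cauchy
transform
$$\int\frac{dm(x)}{z-x}=\sum_{k\ge0}z^{-k-1}\ell(R^k\Theta)$$
extends holomorphically to $|z|>1$. Multiplying by $z-2$ and letting $z\to2$ vertically,
we get $m(\{2\})=0$. That is, $\ell(\Pi\Theta)=0$, where $\Pi$ is the orthogonal
projection onto $\ker(R-2)$. By (E2) and continuity, $\ell(\Pi\varphi_0)=0$. But
$R\varphi_0=2\varphi_0$, so $\ell(\Pi\varphi_0)=2\W_\psi(\varphi_0)(g)$.
\end{proof}

\subsection{The spectral side of the trace formula}\label{setup}
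Fix pairs $\m_i=(m_{i1},m_{i2})$ of non-zero integers and elements $t_i\in A^+$, for
$i=1,2$. Put $g_i=t_{\m_i}^{-1}t_i\in G(\A)$; inside a Jacquet integral, $g_i$ means its
real component. Fix a Paley--Wiener function $h=\tilde f$, and let
$$I=\iint_{(U(\Q)\back U(\A))^2}\mathcal K_{f,n}(xt_1,yt_2)\,
\overline{\psi_{\m_1}(x)}\,\psi_{\m_2}(y)\,dx\,dy .$$

\begin{proposition}\label{spectral}
We have $I=\Sigma_G+\Sigma_B+\Sigma_{P_K}+\Sigma_{P_S}$ with absolute convergence, where
\begin{equation}\label{Sigma}
\begin{split}
\Sigma_P=\frac1{n_P}\sum_{\varphi\in\mathcal G_P}\int_{i\fa_P^*}
&h(\nu+\nu_\varphi)\lambda_n(\varphi,\nu)\\
&\times\W_\psi(E(\cdot,\varphi,\nu))(g_1)\,\overline{\W_\psi(E(\cdot,\varphi,\nu))(g_2)}\,d\nu .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta$ be the Laplacian of $G^+/K_\infty$. The elliptic operator $\Delta^4$ has order
$8$ in dimension $6$. So it has a local fundamental solution at the base point which is
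continuous, and smooth away from that point. Take its real part, average over $K_\infty$,
and multiply by a radial cutoff. We obtain real $p_1,p_2\in C_c(K_\infty\back G^+/K_\infty)$
such that $\Delta^4p_1+p_2$ is the Dirac mass. Hence $f=(\Delta^4f)*p_1+f*p_2$.

By linearity we may therefore assume $f=f'*p$ with $p$ real. Then
$\mathcal K_{f,n}(x,y)=\int\mathcal K_{f',n}(x,z)\overline{\mathcal K_{p,1}(y,z)}\,dz$, so
$$I=\langle\mathcal P_{p,1,\m_2,t_2},\mathcal P_{f',n,\m_1,t_1}\rangle .$$
Apply (E1), and evaluate the inner products by \eqref{poincare}, \eqref{eigen}
and~\eqref{coeff}. Since $\tilde p$ is real on the spectrum, this gives~\eqref{Sigma} with
$\mathcal B_P$ in place of $\mathcal G_P$. Proposition~\ref{residual} removes the extra terms.
\end{proof}

\section{The geometric side of the trace formula}

\subsection{Relevant orbits}
Write $\delta(d_1,d_2)=\diag(d_1,1,d_2,d_1d_2)$. Call a rational matrix
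$\eta=s\sigma\delta(d_1,d_2)$, with $s$ a scalar, {\bf relevant} if
$\psi_{\m_1}(\eta w\eta^{-1})=\psi_{\m_2}(w)$ for all $w\in U_\sigma(\A)$.

Each of $s_1,s_2,s_1s_2,s_2s_1$ sends some simple root to a positive root that is not
simple. So these elements give no relevant $\eta$. For the other four, conjugation by
$\eta$ multiplies the coordinate $c$ on $U_\sigma$ by $d_1/d_2$. It multiplies $x$ by
$1/d_1$ if $\sigma=1$, and by $-1/d_1$ if $\sigma=212$. Relevance therefore means
\begin{equation}\label{relevant}
\begin{aligned}
\sigma=1&:\ \delta=t_{\m_1}t_{\m_2}^{-1},&\qquad
\sigma=121&:\ d_1m_{12}=d_2m_{22},\\
\sigma=212&:\ m_{11}=-d_1m_{21},&
\sigma=J&:\ \text{no condition}.
\end{aligned}
\end{equation}

Let $\mathcal M$ be the set of integral matrices
$\gamma=\left[\begin{smallmatrix}(a_{ij})&(b_{ij})\\(c_{ij})&(d_{ij})\end{smallmatrix}\right]\in G(\Q)$
with $\mu(\gamma)=n$ whose reduction modulo $N$ lies in $B$.

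\begin{proposition}\label{unfold}
We have $I=V^{-1}\sum_\eta\Kl(\eta)\,O_\eta$, where $\eta$ runs up to sign over the relevant
matrices with $\mu(\eta)=n$, and
\begin{align*}
\Kl(\eta)&=\sum_{\substack{u\in U(\Z)\back U(\Q),\ v\in\Ub_\sigma(\Q)/\Ub_\sigma(\Z)\\
\gamma=u\eta v\in\mathcal M}}\overline{\omega_N}(a_{22})\,\psi_{\m_1,\fin}(u)\,\psi_{\m_2,\fin}(v),\\
O_\eta&=\int_{\Ub_\sigma(\R)}\int_{U(\R)}f(t_1^{-1}u\eta vt_2)\,\psi_{\m_1}(u)\,\psi_{\m_2}(v)\,du\,dv .
\end{align*}
All these sums have finitely many non-zero terms, and the last integrand has compact support.
\end{proposition}

\begin{proof}
Only finitely many $\gamma$ contribute to the kernel when $x,y$ lie in a compact set. Split
the sum into double cosets $U(\Q)\eta U(\Q)$ and unfold, with $u=x^{-1}$. The coset of
$\eta$ gives
$$\int_{U_\sigma(\Q)\back U(\A)}\int_{U(\A)}(f\otimes f_n)(t_1^{-1}u\eta yt_2)\,
\psi_{\m_1}(u)\psi_{\m_2}(y)\,du\,dy .$$
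Write $y=wv$ with $w\in U_\sigma$ and $v\in\Ub_\sigma$, and absorb $\eta w\eta^{-1}$ into
$u$. The $w$-integral is $1$ if $\eta$ is relevant and $0$ otherwise. The remaining
integrand has compact support because $U\eta\Ub_\sigma$ is closed. Its integral is $O_\eta$
times an integral over the finite ad\`eles.

By the supports of $f$ and $f_n$, this vanishes unless $\mu(\eta)\in n\Q^{\times2}$. So we
scale $\eta$ to have $\mu(\eta)=n$, which fixes it up to sign. The integrand over the finite
ad\`eles is invariant under $U(\hat\Z)\times\Ub_\sigma(\hat\Z)$, and
$U(\hat\Z)\back U(\A_\fin)=U(\Z)\back U(\Q)$, and similarly for $\Ub_\sigma$. So that
integral is a sum over rational $u,v$. Finally, if $\gamma\in G(\Q)$ has multiplier $n$,
then $Vf_n(\gamma)$ is $\overline{\omega_N}(a_{22})$ for $\gamma\in\mathcal M$, and $0$
otherwise.
\end{proof}

\subsection{The Archimedean orbital integrals}
With $\delta=\delta(d_1,d_2)$, define
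\begin{equation}\label{Isigma}
\begin{split}
I_\sigma(h)(d_1,d_2)=\int_{\Ub_\sigma(\R)}\int_{i\fa^*}&h(\nu)W(\nu,g_1,\psi)\\
&\times W(-\nu,t_{\m_1}^{-1}\sigma\delta t_{\m_2}vg_2,\overline\psi)\dspec\ \psi(v)\,dv .
\end{split}
\end{equation}
In $O_\eta$, conjugate $u$ by $t_{\m_1}$ and $v$ by $t_{\m_2}$, reading the Jacobians
from~\eqref{conj}. Then apply Theorem~\ref{transform} to the $u$-integral. The result is
\begin{equation}\label{arch}
\pi^3c_G\,O_\eta=\frac{I_\sigma(h)(d_1,d_2)}{|m_{11}^4m_{12}^3\,j_\sigma|},
\end{equation}
where $j_1=1$, $j_{121}=m_{21}^4m_{22}^2$, $j_{212}=m_{21}^3m_{22}^3$ and
$j_J=m_{21}^4m_{22}^3$.

The rest of this subsection is needed only for the conditional clause of
Theorem~\ref{main}. We state Buttcane's conjecture in the form in which it is applied
in~\cite[\S5.3]{Com}, that is, at prescribed diagonal matrices $y$.

\begin{conjecture}[Interchange of integrals]\label{interchange}
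Let $\sigma\in\{121,212,J\}$ and $t\in G(\R)$. Let $\xi=y\sigma$ with $y\in T(\R)$, and
suppose $\psi(\xi w\xi^{-1})=\psi(w)$ on $U_\sigma(\R)$. For a fixed
$\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, the limit
$$\widetilde{\mathcal J}(\nu,\xi,t)=\lim_{R\to\infty}\int_{\Ub_\sigma(\R)}
\chi(\|v\|/R)\,W(\nu,\xi vt,\overline\psi)\psi(v)\,dv$$
exists and is entire in $\nu$. If $q$ is holomorphic and rapidly decaying on a tube around
$i\fa^*$, then $q\widetilde{\mathcal J}$ is integrable on $i\fa^*$ and
$$\int_{\Ub_\sigma(\R)}\int_{i\fa^*}q(\nu)W(\nu,\xi vt,\overline\psi)\,d\nu\,\psi(v)\,dv
=\int_{i\fa^*}q(\nu)\widetilde{\mathcal J}(\nu,\xi,t)\,d\nu .$$
\end{conjecture}

\begin{proposition}\label{bessel}
Assume Conjecture~\ref{interchange}. For $\nu\in i\fa^*$ we have
$\widetilde{\mathcal J}(\nu,y\sigma,t)=\mathcal J_\sigma(\nu,y)W(\nu,t,\overline\psi)$,
where the {\bf Bessel function} $\mathcal J_\sigma$ does not depend on $t$. For relevant
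$\sigma\delta$ with $d_1d_2>0$,
\begin{equation}\label{besselform}
\begin{split}
I_\sigma(h)(d_1,d_2)=\int_{i\fa^*}&h(\nu)\,
\mathcal J_\sigma(-\nu,t_{\m_1}^{-1}\sigma\delta t_{\m_2}\sigma^{-1})\\
&\times W(\nu,g_1,\psi)W(-\nu,g_2,\overline\psi)\dspec .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $W_\nu=W(-\nu,\cdot,\overline\psi)$, so that $\overline{W_\nu}=W(\nu,\cdot,\psi)$ on
$i\fa^*$. By Lemma~\ref{symbol} and (S1), the function
$h(\nu)W(\nu,t,\psi)/\mathbf c(\nu)\mathbf c(-\nu)$ is holomorphic and rapidly decaying on a
tube. So for $\mu(t\xi t')>0$, Theorem~\ref{transform} and the conjecture give
\begin{equation}\label{twosided}
\pi^3c_G\iint f(t^{-1}u\xi vt')\psi(uv)\,du\,dv
=\int_{i\fa^*}h(\nu)\overline{W_\nu(t)}\,\widetilde{\mathcal J}(-\nu,\xi,t')\dspec .
\end{equation}
The left side is an integral over $U\xi U$ against its invariant measure. Let $f$ be real.
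Since $f(g^{-1})=f(g)$, this integral is $C$ times the complex conjugate of the same integral
for $(t',\xi^{-1},t)$, where $C>0$ depends only on $\xi$. Hence
$$\overline{W_\nu(t)}\,\widetilde{\mathcal J}(-\nu,\xi,t')
-C\,W_\nu(t')\,\overline{\widetilde{\mathcal J}(-\nu,\xi^{-1},t)}$$
integrates to zero against $h(\nu)\dspec$ for every Paley--Wiener $h$.

By Jacquet's functional equation~\cite{Jac}, moving $\nu\in i\fa^*$ by an element of $\Omega$
multiplies $W_\nu$, and hence $\widetilde{\mathcal J}$, by a scalar of modulus one. So the
displayed difference is continuous and $\Omega$-invariant, and therefore zero. Choose $t$
with $W_\nu(t)\ne0$, replacing it by $t\varepsilon$ if needed to adjust the sign of $\mu(t)$.
This gives the factorisation; if there is no such $t$, both sides vanish.
Now~\eqref{besselform} is~\eqref{twosided} with $(t,t')=(g_1,g_2)$.
\end{proof}

\subsection{Symplectic Kloosterman sums}

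\begin{definition}
For $\gamma\in\mathcal M$ put $C=(c_{ij})$ and
$$\Delta_1=a_{11}c_{22}-a_{12}c_{21},\qquad\Delta_2=c_{12}d_{21}-c_{22}d_{11},\qquad
\Delta_3=a_{12}d_{21}-b_{11}c_{22}.$$
For non-zero $s,d$ let $\Kl_\sigma(s,d)=\sum\overline{\omega_N}(a_{22})\,e(\vartheta)$. The
sum is over the classes in $U(\Z)\back\mathcal M/\Ub_\sigma(\Z)$ that satisfy the conditions
in the following table, which also gives the phase $\vartheta$. We suppress
$\m_1,\m_2,n,N,\omega$ from the notation.
$$\renewcommand{\arraystretch}{2.1}
\begin{array}{c|l|l}
\sigma&\text{conditions}&\vartheta\\\hline
J&c_{22}=-s,\ \det C=d&
\dfrac{m_{11}c_{12}-m_{21}c_{21}}s+\dfrac{m_{12}\Delta_1-m_{22}\Delta_2}d\\
121&c_{22}=-s,\ \det C=0,\ \Delta_2=d&
\dfrac{m_{11}c_{12}-m_{21}c_{21}}s+\dfrac{m_{12}\Delta_3}d\\
212&c_{22}=0,\ c_{21}=-s,\ \det C=-d&
\dfrac{m_{11}c_{11}-m_{22}d_{21}}s-\dfrac{m_{12}\Delta_1}d
\end{array}$$
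For $d\mid n$ we also put
$S(a,b,d,n)=\sum e\big(\frac{aX+bY}n\big)$, summed over $X,Y\bmod n$ with $d\mid XY$.
\end{definition}

\begin{lemma}\label{kloosterman}
Let $\eta=s\sigma\delta(d_1,d_2)$ have multiplier $n$. For $\sigma=J,121,212$, the sum
$\Kl(\eta)$ equals $\Kl_J(s,s^2d_1)$, $\Kl_{121}(s,s^2d_2)$, $\Kl_{212}(sd_1,s^2d_1)$
respectively.
\end{lemma}

\begin{proof}
Left multiplication by $U$ fixes the last row and the minors of the last two rows. Right
multiplication adds to each column a combination of earlier columns, in the order
$2,1,3,4$. So each set of conditions is invariant under $U\times U$. With the stated
arguments, $\eta$ is the only monomial matrix of multiplier $n$ that satisfies them. Hence
they cut out $\mathcal M\cap U\eta U$.

Let $\gamma=u(x,a,b,c)\eta v$ with $v=u(x',a',b',c')\in\Ub_\sigma$, and let $sR_i$ be the
rows of $\eta v$:
$$\begin{array}{c|ccc}
\sigma&R_1&R_3&R_4\\\hline
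J&d_2(0,0,1,*)&-d_1(1,0,c',*)&-(x',1,a',*)\\
121&d_1(1,0,0,*)&d_2(0,0,1,*)&-(x',1,a',*)\\
212&(0,0,0,*)&-(0,1,a',*)&-d_1(1,0,c',*)
\end{array}$$
Rows $1,3,4$ of $s^{-1}\gamma$ are $R_1+cR_3+(a-cx)R_4$, $R_3-xR_4$ and $R_4$. Therefore
\begin{align*}
J&:& c_{12}&=sx,& c_{21}&=-sx',&\Delta_1&=c\det C,&\Delta_2&=-c'\det C,\\
121&:& c_{12}&=sx,& c_{21}&=-sx',&\Delta_3&=c\,\Delta_2,& c'&=0,\\
212&:& c_{11}&=sd_1x,& x'&=0,&\Delta_1&=c\det C,& d_{21}&=-sd_1c'.
\end{align*}
In each case $\vartheta=m_{11}x+m_{12}c+m_{21}x'+m_{22}c'$, as required.
\end{proof}

\begin{lemma}\label{identity}
Let $\eta=\diag(t,s,n/t,n/s)$ with $s>0$. Then $\Kl(\eta)=0$ unless $s$ and $t$ are integers
dividing $n$. In that case, with $D=\gcd(t,n/s)$ and $d=\gcd(s,t,n/s,n/t)$,
$$\Kl(\eta)=\overline{\omega_N}(s)\,\frac{nd}{s^2|t|}\,
S\Big(m_{11}\frac nD,\,m_{12}t,\,d,\,n\Big).$$
\end{lemma}

\begin{proof}
Represent $U(\Z)\back U(\Q)$ by $x,a,b,c\in[0,1)$. The diagonal of $u\eta$ is integral
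exactly when $s,t$ are integers dividing $n$. The other entries are integral exactly when
$$x=\frac XD,\quad c=\frac{tY}n\quad(X,Y\in\Z),\qquad b\in\frac sn\Z,\qquad
a\in\frac tn\Z\cap\Big(cx+\frac sn\Z\Big).$$
There are $n/s$ choices of $b$. There are $n\gcd(s,t)/(s|t|)$ choices of $a$ if
$ncx\in\gcd(s,t)\Z$, and none otherwise. Since
$D\gcd(s,t)=\gcd(st,t^2,n,nt/s)=|t|d$, this condition says $d\mid XY$. The variables $X$ and
$Y$ run modulo $D$ and $n/|t|$, and letting both run modulo $n$ multiplies the sum by
$n|t|/D$. So the coefficient of $\overline{\omega_N}(s)S$ is
$\frac ns\cdot\frac{n\gcd(s,t)}{s|t|}\cdot\frac D{n|t|}=\frac{nd}{s^2|t|}$.
\end{proof}

\section{The final formula}

Let $N,n,\omega,V$ be as in \S\ref{level}. In~\eqref{Sigma}, the term $\Sigma_G$ is the sum
over cusp forms, and vectors that are not generic contribute zero. Sorting $\mathcal G_P$ by
the central character of $\tau$ gives the sums over $\omega_1\omega_2\omega_3^2=\omega$,
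$\omega_1\omega_2=\omega$ and $\omega_1\omega_2^2=\omega$ that appear in~\cite{Com} for
$P=B$, $P_K$ and $P_S$.

\begin{theorem}\label{main}
Let $\m_1,\m_2$ be pairs of non-zero integers, let $t_1,t_2\in A^+$, and put
$g_i=t_{\m_i}^{-1}t_i$. For every Paley--Wiener function $h$,
$$\pi^3c_G\,(\Sigma_G+\Sigma_B+\Sigma_{P_K}+\Sigma_{P_S})
=\frac1V\left(K_1+\frac{K_{121}+K_{212}+K_J}{(m_{11}m_{21})^4\,|m_{12}m_{22}|^3}\right).$$
The terms $\Sigma_P$ are given by~\eqref{Sigma} and converge absolutely. The terms on the
right are as follows, with $I_\sigma(h)$ as in~\eqref{Isigma}. Each sum has finitely many
non-zero terms.
\begin{itemize}
\item $K_1=0$ unless there are integers $s>0$ and $t$, both dividing $n$, with
$m_{12}t^2=m_{22}n$ and $m_{11}s=m_{21}t$. In that case, with $d=\gcd(s,t,n/s,n/t)$,
\begin{align*}
K_1={}&\frac{d\,\overline{\omega_N}(s)}{n^{1/2}(m_{11}m_{21})^2|m_{12}m_{22}|^{3/2}}\,
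S\Big(\frac{m_{11}n}{\gcd(t,n/s)},\,m_{12}t,\,d,\,n\Big)\\
&\times\int_{i\fa^*}h(\nu)W(\nu,g_1,\psi)W(-\nu,g_2,\overline\psi)\dspec .
\end{align*}
\item The long element gives
$$K_J=\sum_{\substack{s>0\\N\mid s}}\ \sum_{\substack{k\ne0\\N^2\mid k}}
\Kl_J(s,k)\,I_J(h)\Big(\frac k{s^2},\frac nk\Big).$$
\item $K_{121}=0$ unless $nm_{12}/m_{22}=b^2$ for a rational $b>0$. In that case
$$K_{121}=|m_{22}|\sum_{\substack{k\in\Z\setminus\{0\}\\kb\in\Z}}
\Kl_{121}(Nk,Nkb)\,I_{121}(h)\Big(\frac n{Nkb},\frac b{Nk}\Big).$$
\item With $d_1=-m_{11}/m_{21}$,
$$K_{212}=|m_{21}|\sum_{\substack{s\in\Z_{>0}\\N\mid sd_1,\ N^2\mid s^2d_1}}
\Kl_{212}(sd_1,s^2d_1)\,I_{212}(h)\Big(d_1,\frac n{s^2d_1}\Big).$$
\end{itemize}
If Conjecture~\ref{interchange} holds, then $I_{121}(h)$, $I_{212}(h)$ and $I_J(h)$ are also
given by~\eqref{besselform}.
\end{theorem}

\begin{proof}
Equate Propositions~\ref{spectral} and~\ref{unfold}, multiply by $\pi^3c_G$, and
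insert~\eqref{arch} and Lemmas~\ref{kloosterman} and~\ref{identity}. It remains to list, up
to sign, the matrices $\eta=s\sigma\delta(d_1,d_2)$ that satisfy $s^2d_1d_2=n$
and~\eqref{relevant}. On $\mathcal M$, the integer $N$ divides $d_{21}$ and every $c_{ij}$.
So $N^2\mid\det C$ and $N\mid\Delta_2$, which gives the divisibility conditions.

For $\sigma=J$ take $s>0$ and $k=s^2d_1$. For $\sigma=212$ take $s>0$. For $\sigma=121$,
relevance says $(sd_2)^2=nm_{12}/m_{22}$; we fix the sign of $\eta$ by $sd_2=b$ and write
$s=Nk$. For $\sigma=1$ take $s>0$ and $t=sd_1$. Relevance then gives the two stated equations,
which imply $s^2|t|=n^{3/2}(m_{21}/m_{11})^2|m_{22}/m_{12}|^{3/2}$. It also gives
$t_{\m_1}^{-1}\delta t_{\m_2}=1$ in~\eqref{Isigma}. This yields $K_1$. The last assertion is
Proposition~\ref{bessel}.
\end{proof}

\begin{remark}\label{corrections}
The hypotheses are those of the main theorem of~\cite{Com}, where our $c_G$ and
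$\mathcal J_\sigma$ are called $c$ and $K_\sigma$. The computations above lead to four
corrections to the formula printed in the July 2021 version.
\begin{enumerate}
\item The factor $\pi^3$ arises because the global formula needs Lebesgue measure on $U(\R)$,
whereas the $\mathbf c$-function is normalised by $\mathbf c(\rho)=1$.
\item The Jacobian $(m_{11}m_{21})^{-4}|m_{12}m_{22}|^{-3}$ is present in the orbital
integrals of~\cite[\S5.3]{Com} but missing from the final statement. The factors $m_{21}$ and
$m_{22}$ need absolute values.
\item Unfolding produces $\psi_{\m_1}(u)\psi_{\m_2}(v)$, with neither factor conjugated. This
accounts for the sign of $\m_2$ in the phases $\vartheta$, and for the conjugations
in~\eqref{Isigma} and~\eqref{besselform}.
\item The Kloosterman sums run over $\mathcal M$ rather than $\Gamma_1(N)$, and the condition
in $K_{121}$ is $kb\in\Z$ rather than $N\mid kb$. For example, let $n=1$, $\omega=1$ and
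$m_{12}=m_{22}$. The sum $\Kl_{121}(N,N)$, which has $k=b=1$, contains the elementary matrix
with $c_{22}=-N$, and all its terms equal $1$.
\end{enumerate}
\end{remark}

\end{document}
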